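\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem*{standing}{Standing Assumptions}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Fsp}{F^{\alpha(\cdot)}_{p(\cdot),q(\cdot)}}
\newcommand{\Bsp}{B^{\alpha(\cdot)}_{p(\cdot),q(\cdot)}}
\newcommand{\np}[1]{\|#1\|_{p(\cdot)}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[Necessary and sufficient conditions on variable indices]{Necessary and sufficient conditions for function spaces of variable smoothness and integrability}
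\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the measurable indices $\alpha$, $p$, $q$ for which the variable Triebel--Lizorkin and Besov spaces do not depend on the basis functions. This property is equivalent to the molecular decomposition, to the Mikhlin multiplier theorem, and to a bound for shifts on the sequence space. For the Besov scale we turn the last criterion into an explicit doubling condition on all three indices. For the Triebel--Lizorkin scale with $\log$-H\"older smoothness it becomes one inequality for the integrals of $t^{p(x)}$ over cubes. The condition admits nowhere continuous exponents, for which maximal and convolution inequalities fail.

As an application we determine exactly when these Triebel--Lizorkin spaces have a trace on a hyperplane.
\end{abstract}

\maketitle

\section{Introduction}

Diening, H\"ast\"o and Roudenko \cite{DHR} introduced the spaces $\Fsp$ in order to treat variable exponent Lebesgue, Sobolev and trace spaces together with the spaces of variable smoothness of Leopold and Besov. The companion scale $\Bsp$ is due to Almeida and H\"ast\"o \cite{AH}. In both scales the quasi-norm of a distribution $f$ is computed from the pieces $\phi_\nu*f$ of a dyadic decomposition. The rest of the theory depends on the fact that another choice of $\phi$ gives an equivalent quasi-norm. When this is so, we call the space \emph{well-defined}.

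In \cite{DHR} and \cite{AH} this is proved for $\log$-H\"older continuous indices. The same hypothesis underlies the later work on local means and differences \cite{KV}, $2$-microlocal spaces \cite{AC,Ke}, multipliers \cite{No} and Morrey-type spaces \cite{CK,YZY}. For constant $\alpha$ and $q$, Xu \cite{Xu} assumed instead that the maximal operator is bounded. The axiomatic approach of Hedberg and Netrusov \cite{HN} also postulates a maximal inequality, while the framework of \cite{LSUYY} avoids the question by building a maximal function into the quasi-norm. All of these give sufficient conditions.

For the Lebesgue spaces $L^{p(\cdot)}$ one knows more. Diening \cite{Di} characterized the exponents with $1<p^-\le p^+<\infty$ for which the maximal operator is bounded, and Lerner \cite{Le} has recently found another criterion. We know of no corresponding result for the scales $\Fsp$ and $\Bsp$. The weighted theory suggests that the maximal operator is not the right object here, since Bownik \cite{Bo} constructed Triebel--Lizorkin spaces over arbitrary doubling measures.

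The purpose of this article is to give necessary and sufficient conditions. Suppose that $\alpha$ is locally $\log$-H\"older continuous and that $p$ and $q$ are measurable. We prove that $\Fsp$ is well-defined if and only if there exist $N>0$ and a non-negative $g\in L^{p(\cdot)}$ such that
\begin{equation}\label{eq:intro}
\int_{rQ}\big(r^{-N}t-g(x)\big)_+^{p(x)}\,dx\le\int_Q t^{p(x)}\,dx
\end{equation}
for all dyadic cubes $Q$ of side at most $1$, all $r\ge2$, and all $t>0$ for which the right-hand side is at most $1$. In other words, the measures $t^{p(x)}dx$ have to be uniformly doubling, up to an error in $L^{p(\cdot)}$. For $\Bsp$ we obtain a criterion of the same kind with no a priori regularity of any index. Some consequences are:
\begin{itemize}
\item The molecular and atomic decompositions and the Mikhlin multiplier theorem hold whenever the space is well-defined.
\item There are nowhere continuous exponents $p$ which satisfy \eqref{eq:intro}, although the convolution inequality of \cite[Theorem~3.2]{DHR} fails for every multiple of $p$.
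\item The optimal modulus of continuity for the index $q$ of a Besov space is $1/\log\log(1/t)$, and not $1/\log(1/t)$.
\item For $\log$-H\"older indices with $p^->1$, the trace on a hyperplane exists if and only if $1/(\alpha-1/p)_+$ is locally integrable there.
\end{itemize}
One case remains less explicit. For Triebel--Lizorkin spaces with $q\ne p$ and $\alpha$ not $\log$-H\"older continuous, our necessary and sufficient condition is the shift estimate \eqref{eq:S} below. We have not reduced it to a condition on single cubes.

There are two obstacles. For necessity, we must pass from band-limited functions, whose tails cannot be removed, to functions supported on cubes. We obtain polynomial bounds from Baire's theorem and then absorb the tails by raising the frequency. For sufficiency, no averaging operator need be bounded. We therefore estimate the level set at height $t$ in the measure $t^{p(x)}dx$, using a Carleson-type estimate on a tree of cubes. That estimate is close in spirit to the characterization of $A_\infty$ in \cite{FKP}. The extraction of the error term $g$ by a maximality argument is modelled on \cite{Di}, and the use of infima over small cubes comes from Frazier and Jawerth \cite{FJ2}.

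Section~\ref{sec:prelim} fixes the notation and Section~\ref{sec:main} contains the statements. In Section~\ref{sec:special} we compare our conditions with the earlier ones. The explicit criteria are derived in Section~\ref{sec:shift}, and the decomposition theorem is proved in Section~\ref{sec:decomp}, which is independent of Sections~\ref{sec:special} and~\ref{sec:shift}. Traces are treated in Section~\ref{sec:traces}. The appendix contains two technical lemmas.

\section{Preliminaries}\label{sec:prelim}

The letter $c$ denotes a constant which may change from line to line, and $a_+=\max\{a,0\}$. We write $\cD_\nu$ for the half-open dyadic cubes of side $2^{-\nu}$ and $\cD^+=\bigcup_{\nu\ge0}\cD_\nu$. The lower corner of $Q$ is $x_Q$, and $rQ$ is the concentric cube with $r$ times the side. The essential infimum and supremum of $p$ are $p^-$ and $p^+$.

\begin{standing}
The functions $\alpha,p,q$ are measurable on $\R^n$, $\alpha$ is bounded, $0<p^-\le p^+<\infty$ and $0<q^-\le q^+<\infty$.
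\end{standing}

\subsection*{Spaces of variable integrability}
Let $\varrho(f)=\int|f|^{p(x)}dx$ and $\np f=\inf\{\lambda>0:\varrho(f/\lambda)\le1\}$. The number $\varrho(f)$ lies between $\np f^{p^-}$ and $\np f^{p^+}$. If $V_t$, $t\in2^\Z$, are measurable sets and $w\ge0$, then summing a geometric series gives
\begin{equation}\label{eq:layer}
\varrho\big(w\sup_t t\chi_{V_t}\big)\le\sum_{t\in2^\Z}\int_{V_t}(tw)^{p(x)}dx\le c\,\varrho\big(w\sup_t t\chi_{V_t}\big).
\end{equation}

We write $\alpha\in C^{\log}_\loc$ if $|\alpha(x)-\alpha(y)|\le c/\log(e+1/|x-y|)$. We write $p\in C^{\log}$ if in addition $|p(x)-p_\infty|\le c/\log(e+|x|)$ for some $p_\infty$. Considering $|x-y|\le2^{-\nu/2}$ and $|x-y|>2^{-\nu/2}$ separately, one sees that a bounded $\alpha\in C^{\log}_\loc$ satisfies
\begin{equation}\label{eq:log}
2^{\nu|\alpha(x)-\alpha(y)|}\le c\,(1+2^\nu|x-y|)^c .
\end{equation}

\subsection*{Sequences}
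For $\nu\ge0$ and $\lambda>0$ put
\[
w_{\nu,\lambda}(x)=2^{\nu\alpha(x)}\lambda^{-1/q(x)},\qquad
\Lambda_\nu(h)=\inf\{\lambda>0:\np{w_{\nu,\lambda}h}\le1\}.
\]
For a sequence $u=(u_\nu)_{\nu\ge0}$ of measurable functions, the quasi-norms of \cite{DHR} and \cite{AH} are
\[
\|u\|_{\mathbf f}=\Big\|\,\|2^{\nu\alpha(x)}u_\nu(x)\|_{l^{q(x)}_\nu}\Big\|_{p(\cdot)},\qquad
\|u\|_{\mathbf b}=\inf\Big\{\mu>0:\sum_\nu\Lambda_\nu(u_\nu/\mu)\le1\Big\}.
\]
They coincide if $q=p$. Note that $\Lambda_\nu(h)\le\lambda$ if and only if $\np{w_{\nu,\lambda}h}\le1$, and that $\|u\|_{\mathbf b}\le1$ if and only if $\sum_\nu\Lambda_\nu(u_\nu)\le1$. Also, $\sum_\nu\Lambda_\nu(u_\nu)\le C$ with $C\ge1$ implies $\|u\|_{\mathbf b}\le C^{1/q^-}$.

We write $\|u\|$ in statements that apply to either quasi-norm. We use the following properties, the second of which follows from the Aoki--Rolewicz theorem.
\begin{enumerate}[label=(Q\arabic*)]
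\item $\|u\|$ is monotone in $|u_\nu|$, and $\|\liminf_i|u^i|\,\|\le\liminf_i\|u^i\|$.
\item There is $\kappa\in(0,1]$ with $\|\sum_i|u^i|\,\|^\kappa\le c\sum_i\|u^i\|^\kappa$.
\item $\|(u_{\nu+d})_\nu\|\le c_0^{|d|}\|u\|$ for $d\in\Z$, where $u_\nu=0$ for $\nu<0$.
\item If $u_\nu$ is the only non-zero entry, then $\|u\|=\np{2^{\nu\alpha}u_\nu}$.
\end{enumerate}
A \emph{step sequence} has the form $s_\nu=\sum_{Q\in\cD_\nu}s_Q\chi_Q$, and we identify it with $(s_Q)_{Q\in\cD^+}$. By (Q1) and (Q4),
\begin{equation}\label{eq:coef}
|s_Q|\le2^{\nu(\|\alpha\|_\infty+n/p^-)}\|s\|\qquad\text{for }Q\in\cD_\nu .
\end{equation}
For $h\in\R^n$ the \emph{shift} $\tau_h$ is given by $(\tau_hu)_\nu(x)=u_\nu(x-2^{-\nu}h)$.

\subsection*{Partitions}
As in \cite{DHR}, a pair $(\phi,\Phi)$ of Schwartz functions is \emph{admissible} if $\hat\phi$ and $\hat\Phi$ are supported in $\{\frac12\le|\xi|\le2\}$ and $\{|\xi|\le2\}$, and have no zeros in $\{\frac35\le|\xi|\le\frac53\}$ and $\{|\xi|\le\frac53\}$, respectively. Put $\phi_0=\Phi$ and $\phi_\nu=2^{\nu n}\phi(2^\nu\cdot)$ for $\nu\ge1$. For $f\in\cS'$ let
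\[
\|f\|_\phi=\|(\phi_\nu*f)_\nu\| .
\]
This is the quasi-norm of $\Fsp$ or of $\Bsp$, according to the choice of $\mathbf f$ or $\mathbf b$. The space is \emph{well-defined} if any two admissible pairs give equivalent quasi-norms.

Let $S_\phi f$ be the step sequence with entries $\phi_\nu*f(x_Q)$, $Q\in\cD_\nu$. By \cite{FJ1,FJ2} there is an admissible pair $(\psi,\Psi)$ such that $\sum_\nu\hat\phi_\nu\hat\psi_\nu=1$ and
\begin{equation}\label{eq:FJ}
f=\sum_{\nu\ge0}\sum_{Q\in\cD_\nu}(S_\phi f)_Q\,|Q|\,\psi_\nu(\cdot-x_Q)\qquad\text{in }\cS'.
\end{equation}

\section{Statement of the main results}\label{sec:main}

The Standing Assumptions are in force throughout. We normalize molecules in $L^\infty$.

\begin{definition}
Let $K>n$ be an integer and $Q\in\cD_\nu$. A function $m_Q\in C^K$ is a \emph{$K$-molecule} for $Q$ if
\[
|\partial^\beta m_Q(x)|\le2^{\nu|\beta|}(1+2^\nu|x-x_Q|)^{-3K}\qquad\text{for }|\beta|\le K,
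\]
and, in case $\nu\ge1$, its moments of order less than $K$ vanish. A function $a_Q\in C^\infty$ is a \emph{$K$-atom} for $Q$ if it vanishes outside $3Q$, satisfies $|\partial^\beta a_Q|\le2^{\nu|\beta|}$ for $|\beta|\le K$, and has the same vanishing moments.
\end{definition}

Atoms are molecules up to a constant factor. Let $S^0$ be the Fr\'echet space of smooth symbols $a$ such that $(1+|\xi|)^{|\beta|}\partial^\beta a(\xi)$ is bounded for every $\beta$. The first result shows that the basic theorems on these spaces hold or fail together.

\begin{theorem}\label{thm:decomp}
For each of the spaces $\Fsp$ and $\Bsp$ the following are equivalent.
\begin{enumerate}[label={\rm(\alph*)}]
\item The space is well-defined.
\item There are $c,N>0$ such that every step sequence $s$ satisfies
\begin{equation}\label{eq:S}
\|\tau_ks\|\le c\,(1+|k|)^N\|s\|\qquad\text{for all }k\in\Z^n.
\end{equation}
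\item There is $K$ such that, for every admissible pair,
\[
\|S_\phi f\|\le c\,\|f\|_\phi\qquad\text{and}\qquad\Big\|\sum_Qs_Qm_Q\Big\|_\phi\le c\,\|s\|
\]
for all $f\in\cS'$, all $s$ with $\|s\|<\infty$ and all families of $K$-molecules, the series being convergent in $\cS'$.
\item For every admissible pair and every $a\in S^0$ we have $\|a(D)f\|_\phi\le c\,\|f\|_\phi$.
\end{enumerate}
If they hold, then for every $K>n$ each $f$ in the space can be written as $\sum_Qt_Qa_Q$ with $K$-atoms $a_Q$ and $\|t\|\le c\,\|f\|_\phi$.
\end{theorem}

We next express \eqref{eq:S} in terms of the indices. A \emph{weight} is a measurable function which is bounded above and below by positive constants.

\begin{definition}\label{def:doubling}
Let $\cQ\subset\cD^+$ and $N>0$. A weight $w$ is \emph{$N$-doubling on $\cQ$} if there is $g\ge0$ with $\varrho(g)\le1$ such that
\begin{equation}\label{eq:D}
\int_{rQ}\big(r^{-N}tw-g\big)_+^{p(x)}\,dx\le\int_Q(tw)^{p(x)}\,dx
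\end{equation}
for all $Q\in\cQ$, all $r\ge2$ and all $t>0$ for which the right-hand side is at most $1$. The exponent $p$ is \emph{doubling} if $w=1$ is $N$-doubling on $\cD^+$ for some $N$.
\end{definition}

The normalization of $g$ can always be achieved by increasing $N$. So $p$ is doubling precisely when \eqref{eq:intro} holds.

\begin{theorem}\label{thm:F}
Let $\alpha\in C^{\log}_\loc$. Then $\Fsp$ is well-defined if and only if $p$ is doubling.
\end{theorem}

In the Besov case each scale may have its own error term $g$, and all three indices enter through the weights $w_{\nu,\lambda}=2^{\nu\alpha}\lambda^{-1/q}$.

\begin{theorem}\label{thm:B}
The space $\Bsp$ is well-defined if and only if there are $N>0$ and numbers $\epsilon_\nu\in(0,1]$ with $\sum_\nu\epsilon_\nu<\infty$ such that $w_{\nu,\lambda}$ is $N$-doubling on $\cD_\nu$ for all $\nu\ge0$ and $\lambda\in[\epsilon_\nu,1]$.
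\end{theorem}

This theorem also covers the spaces $F^{\alpha(\cdot)}_{p(\cdot),p(\cdot)}$ with arbitrary $\alpha$.

Finally we consider traces, for $n\ge2$. We say that the \emph{trace exists} if $f\mapsto f(\cdot,0)$ is continuous from $\cS$, with the quasi-norm of $\Fsp$, to the distributions on $\R^{n-1}$. Below, $J$ ranges over the dyadic cubes of $\R^{n-1}$ of side $2^{-\nu}\le1$. The cubes $W_J=J\times[2^{-\nu},2^{1-\nu})$ are pairwise disjoint, and we put
\[
\|t\|_{\mathbf t}=\Big\|\sum_Jt_J2^{\nu\alpha}\chi_{W_J}\Big\|_{p(\cdot)} .
\]

\begin{theorem}\label{thm:trace}
Let $\Fsp$ be well-defined. The trace exists if and only if for every $J_0$ of side $1$ there is a constant $c$ such that
\begin{equation}\label{eq:T}
\sum_{J\subset J_0}|t_J|\,|J|\le c\,\|t\|_{\mathbf t}\qquad\text{for all }t.
\end{equation}
In this case it extends uniquely to a continuous operator from $\Fsp$ to $L^1_\loc(\R^{n-1})$. For large $K$, its range consists of the sums $\sum_Jt_Jb_J$ with $\|t\|_{\mathbf t}<\infty$, where $b_J\in C^\infty$ vanishes outside $3J$ and $|\partial^\beta b_J|\le2^{\nu|\beta|}$ for $|\beta|\le K$. The quotient quasi-norm is equivalent to the infimum of $\|t\|_{\mathbf t}$ over these representations.
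\end{theorem}

\begin{corollary}\label{cor:trace}
Let $\alpha\in C^{\log}_\loc$, $p\in C^{\log}$ and $p^->1$. Put $\delta(x')=\alpha(x',0)-1/p(x',0)$. The trace of $\Fsp$ exists if and only if $\delta>0$ almost everywhere and $1/\delta\in L^1_\loc(\R^{n-1})$.
\end{corollary}

The trace theorem \cite[Theorem~3.13]{DHR} assumes that $\delta$ is positive. The corollary shows that zeros are allowed, and exactly how fast $\delta$ may approach them.

\section{Special cases}\label{sec:special}

Here we use Lemmas~\ref{lem:test} and~\ref{lem:one} from the next section.

\subsection*{Exponents with a bounded maximal operator}
Let $M$ be the Hardy--Littlewood maximal operator.

\begin{proposition}\label{prop:max}
If $M$ is bounded on $L^{p(\cdot)/\rho}$ for some $\rho\in(0,p^-)$, then $p$ is doubling. In particular, every $p\in C^{\log}$ is doubling.
\end{proposition}

\begin{proof}
In the notation of Lemma~\ref{lem:test}, let $h=\sup_tt\chi_{U_t(1)}$. Then $\sup_tt^\rho\chi_{U_t(r)}\le c\,r^nM(h^\rho)$, so that lemma applies with $w=1$. For $p\in C^{\log}$ the hypothesis holds by \cite{CFN}.
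\end{proof}

Thus Theorem~\ref{thm:F} contains the well-definedness results of \cite{DHR} and \cite{Xu}.

\subsection*{Nowhere continuous exponents}
The converse of Proposition~\ref{prop:max} is false. The following construction is a variant of one by Kahane \cite{Ka}. Put $\eta_{\nu,m}(x)=2^{\nu n}(1+2^\nu|x|)^{-m}$.

\begin{proposition}
There is a set $E\subset\R^n$ such that $E$ and its complement meet every cube in positive measure, with the following properties.
\begin{enumerate}[label={\rm(\alph*)}]
\item Let $p=p_0$ on $E$ and $p=p_1>p_0$ elsewhere. Then $p$ is doubling. However, for every $\rho>0$ and $m>n$, the operator $M$ is unbounded on $L^{p(\cdot)/\rho}$, and the convolutions with $\eta_{\nu,m}$ are not uniformly bounded there.
\item If each of $\alpha,p,q$ is constant on $E$ and on its complement, then $\Bsp$ is well-defined.
\end{enumerate}
\end{proposition}

\begin{proof}
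We construct $E\subset\R$; in higher dimensions take $E\times\R^{n-1}$. Assign the value $\frac12$ to each interval $[i,i+1)$, $i\in\Z$. If a triadic interval has the value $y\in(0,1)$, give its outer thirds the value $y_o=4y/(5-y)$ and its middle third the value $y_c=3y-2y_o$. Then
\[
\frac{y_o}{1-y_o}=\frac45\,\frac y{1-y},\qquad y\le y_c\le\tfrac75y,\qquad\tfrac12(1-y)\le1-y_c\le1-y .
\]
These values form a bounded martingale whose increments have size at least $y(1-y)/5$. It therefore converges almost everywhere to a characteristic function $\chi_E$, and the value of an interval is the density of $E$ in it.

For adjacent siblings, the numbers $y/(1-y)$ differ by a factor of at most $\frac72$. The same bound holds for all adjacent triadic intervals of equal length, because passing to outer thirds multiplies both numbers by $\frac45$. Hence $\chi_E\,dx$ and $(1-\chi_E)\,dx$ are doubling measures. All their positive linear combinations are then doubling with a common constant. So \eqref{eq:D} holds with $g=0$ and a fixed $N$ for every weight which is constant on $E$ and on its complement. This proves that $p$ in (a) is doubling, and (b) follows from Theorem~\ref{thm:B}.

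By Lebesgue's density theorem and continuity, for all large $\nu$ there is a cube $Q$ of side $2^{-\nu}$ with $|Q\cap E|=|Q|/2$. On $Q$, both $M\chi_{Q\cap E}$ and $\eta_{\nu,m}*\chi_{Q\cap E}$ are bounded below by a positive constant. The $L^{p(\cdot)/\rho}$ quasi-norms of $\chi_Q$ and $\chi_{Q\cap E}$ are comparable to $|Q|^{\rho/p_1}$ and $|Q|^{\rho/p_0}$, and their ratio tends to infinity.
\end{proof}

\subsection*{Moduli of continuity}
The results also identify the optimal modulus for each index.

\begin{corollary}
\begin{enumerate}[label={\rm(\alph*)}]
\item The space $\Bsp$ is well-defined if $p$ is doubling, $\alpha\in C^{\log}_\loc$ and
\[
|q(x)-q(y)|\le\frac c{\log\log(e^e+1/|x-y|)} .
\]
\item Let $\omega$ be a bounded concave modulus of continuity and $h(x)=\omega((x_1)_+)$. Let two of the indices be constant. If $\alpha=h$ or $1/p=1+h$, and one of the two spaces is well-defined, then $\omega(t)\le c/\log(1/t)$ for small $t$. If $1/q=1+h$ and $\Bsp$ is well-defined, then $\omega(t)\le c/\log\log(1/t)$ for small $t$.
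\end{enumerate}
\end{corollary}

\begin{proof}
(a) Let $\epsilon_\nu=(\nu+1)^{-2}$ and $\lambda\in[\epsilon_\nu,1]$. The case distinction used for \eqref{eq:log} gives $w_{\nu,\lambda}(x)\le c(1+2^\nu|x-y|)^cw_{\nu,\lambda}(y)$. Hence the translation estimate of Lemma~\ref{lem:one} for the weight $1$ implies the one for $w_{\nu,\lambda}$, with uniform constants. The converse part of that lemma and Theorem~\ref{thm:B} give the claim.

(b) Let $\ell=2^{-\nu}$, $Q=[-\ell,0)\times[0,\ell)^{n-1}$ and $Q'=Q+2\ell e_1$. By \eqref{eq:S} and (Q4), the quasi-norms $\np{2^{\nu\alpha}\chi_Q}$ and $\np{2^{\nu\alpha}\chi_{Q'}}$ are comparable. In the first two cases this gives $2^{\nu\omega(\ell)}\le c$. In the third case Theorem~\ref{thm:B} and Lemma~\ref{lem:one} give $\epsilon_\nu^{-\omega(\ell)}\le C$ for some $C>1$. So the non-increasing sequence $C^{-1/\omega(2^{-\nu})}$ is summable. It is therefore at most $c/(\nu+1)$, which is the claim.
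\end{proof}

\section{Shift estimates}\label{sec:shift}

In this section we prove Theorems~\ref{thm:F} and~\ref{thm:B}. By Theorem~\ref{thm:decomp}, we have to show that the stated conditions are equivalent to \eqref{eq:S}. We begin with the construction of the error term $g$.

\begin{lemma}\label{lem:test}
Let $w$ be a weight, $\cQ\subset\cD^+$ and $A\ge1$. Given families $\cQ_t\subset\cQ$, $t\in2^\Z$, each consisting of pairwise disjoint cubes, write $U_t(r)=\bigcup_{Q\in\cQ_t}rQ$. Suppose that
\begin{equation}\label{eq:H}
\big\|w\sup_tt\chi_{U_t(r)}\big\|_{p(\cdot)}\le A\,r^A\,\big\|w\sup_tt\chi_{U_t(1)}\big\|_{p(\cdot)}
\end{equation}
for all $r\ge1$ whenever these families contain finitely many cubes in total, counted with multiplicity. Then $w$ is $N$-doubling on $\cQ$, where $N$ depends only on $A$, $n$, $p^-$ and $p^+$.
\end{lemma}

\begin{proof}
By monotone convergence, \eqref{eq:H} holds for infinite families as well. Let $\mu_t=(tw)^{p(x)}dx$, and fix $r=2^j$ with $j\ge1$. By \eqref{eq:layer} and \eqref{eq:H} there is $L_j=c\,r^{Ap^+}\ge1$ such that
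\begin{equation}\label{eq:impl}
\sum_t\mu_t(U_t(1))\le2\qquad\text{implies}\qquad\sum_t\mu_t(U_t(5r))\le L_j .
\end{equation}
Call $Q\in\cQ$ \emph{$t$-exceptional} if $\mu_t(Q)\le1$ and $\mu_t(rQ)>L_j\mu_t(Q)$. By Vitali's covering lemma, for each $t\in2^\Z$ there is a family $\cQ_t$ of $t$-exceptional cubes whose dilates $rQ$ are pairwise disjoint, such that $U_t(5r)$ contains $rQ$ for every $t$-exceptional $Q$.

We claim that $\sum_t\mu_t(U_t(1))\le1$. Otherwise there are finitely many pairs $(Q,t)$ with $Q\in\cQ_t$ for which $\sum\mu_t(Q)\in(1,2]$, since each term is at most $1$. For these pairs $\sum\mu_t(rQ)>L_j$. As the cubes $rQ$ with the same $t$ are disjoint, this contradicts \eqref{eq:impl}.

It now follows from \eqref{eq:impl} and \eqref{eq:layer} that $g_j=w\sup_tt\chi_{U_t(5r)}$ satisfies $\varrho(g_j)\le L_j$. Put $\beta_j=(2^jL_j)^{-1/p^-}$ and $g=\sup_j\beta_jg_j$. Then $\varrho(g)\le\sum_j2^{-j}=1$. If $t\in2^\Z$ and $\mu_t(Q)\le1$, then either $\mu_t(2^jQ)\le L_j\mu_t(Q)$, or $tw\le g_j$ on $2^jQ$. In both cases
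\[
\int_{2^jQ}(\beta_jtw-g)_+^{p(x)}dx\le\mu_t(Q).
\]
We obtain \eqref{eq:D} by rounding $t$ down and $r$ up to powers of $2$ and choosing $N$ large.
\end{proof}

On a single scale the doubling condition is equivalent to a translation estimate.

\begin{lemma}\label{lem:one}
If a weight $w$ is $N$-doubling on $\cD_\nu$, then
\[
\np{w\,h(\cdot-2^{-\nu}k)}\le c\,(1+|k|)^N\np{wh}
\]
for all $k\in\Z^n$ and all $h$ which are constant on the cubes of $\cD_\nu$. Conversely, such an estimate implies that $w$ is $N'$-doubling on $\cD_\nu$ for some $N'$. In both directions the constants are independent of $w$ and $\nu$.
\end{lemma}

\begin{proof}
Let $h\ge0$ and $\varrho(wh)\le1$, and put $r=2+2|k|$. Then $Q+2^{-\nu}k\subset rQ$. Apply \eqref{eq:D} with $t$ equal to the value of $h$ on $Q$, and sum over $Q\in\cD_\nu$. This gives
\[
\varrho\big((r^{-N}w\,h(\cdot-2^{-\nu}k)-g)_+\big)\le1,
\]
and the estimate follows. For the converse take $h=\sup_tt\chi_{U_t(1)}$. Then $\sup_tt\chi_{U_t(r)}\le\sum_{|k|_\infty\le r}h(\cdot-2^{-\nu}k)$, so \eqref{eq:H} holds.
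\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Assume the doubling condition, and let $\|s\|_{\mathbf b}\le1$. Put $\lambda_\nu=\max\{\Lambda_\nu(s_\nu),\epsilon_\nu\}\le1$. Lemma~\ref{lem:one} gives $\np{w_{\nu,\lambda_\nu}(\tau_ks)_\nu}\le L:=c(1+|k|)^N$. Thus
\[
\sum_\nu\Lambda_\nu\big((\tau_ks)_\nu/L\big)\le\sum_\nu\lambda_\nu\le1+\sum_\nu\epsilon_\nu ,
\]
which proves \eqref{eq:S}.

Conversely, assume \eqref{eq:S} with constants $c$ and $N$, and put $L_k=2^{1/q^-}c(1+|k|)^N$. Call $\lambda\in(0,1]$ \emph{$(\nu,k)$-bad} if there is a function $h$, constant on the cubes of $\cD_\nu$, with
\[
\np{w_{\nu,\lambda}h}\le1\qquad\text{and}\qquad\np{w_{\nu,\lambda}h(\cdot-2^{-\nu}k)}>L_k .
\]
By (Q4), the value $\lambda=1$ is never bad. Let $\epsilon_{\nu,k}$ be the supremum of the $(\nu,k)$-bad values, or $0$ if there are none.

We claim that $\sum_\nu\epsilon_{\nu,k}\le1$. Otherwise we can choose bad values $\lambda_\nu$ for finitely many $\nu$ with $\sum\lambda_\nu\in(1,2]$. The corresponding functions $h$ form a step sequence $s$ with $\|s\|_{\mathbf b}\le2^{1/q^-}$, so that $\|\tau_ks\|_{\mathbf b}\le L_k$. But $\sum_\nu\Lambda_\nu((\tau_ks)_\nu/L_k)\ge\sum\lambda_\nu>1$, a contradiction.

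Hence the numbers
\[
\epsilon_\nu=\min\Big\{1,\ 2^{-\nu}+\sum_{k\in\Z^n}(2+|k|)^{-n-1}\epsilon_{\nu,k}\Big\}
\]
are summable. Let $\lambda\in[\epsilon_\nu,1]$ and $\lambda'=\min\{1,(2+|k|)^{n+1}\lambda\}$. Either $\lambda'=1$ or $\lambda'>\epsilon_{\nu,k}$, so $\lambda'$ is not $(\nu,k)$-bad. Moreover,
\[
w_{\nu,\lambda'}\le w_{\nu,\lambda}\le(2+|k|)^{(n+1)/q^-}w_{\nu,\lambda'} .
\]
Thus $w_{\nu,\lambda}$ satisfies the translation estimate of Lemma~\ref{lem:one} with uniform constants, and that lemma completes the proof.
\end{proof}

In the Triebel--Lizorkin case the scales interact. The following estimate takes the place of the convolution inequality of \cite{DHR}.

\begin{proposition}\label{prop:key}
If $p$ is doubling, then for all $s_Q\ge0$
\[
\Big\|\Big(\sum_{Q\in\cD^+}s_Q^{q(x)}\chi_{3Q}\Big)^{1/q(x)}\Big\|_{p(\cdot)}\le c\,\Big\|\Big(\sum_{Q\in\cD^+}s_Q^{q(x)}\chi_Q\Big)^{1/q(x)}\Big\|_{p(\cdot)} .
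\]
\end{proposition}

\begin{proof}
We may assume that only finitely many $s_Q$ are non-zero and that these are powers of $2$.

\emph{Step 1: reduction to a tree.} As in \cite{LN}, write $3Q=2^{-\nu}(a+[0,3)^n)$ with $a\in\Z^n$, and sort these cubes according to the residues of $\nu$ and of $2^\nu a$ modulo $3$. In each of the $3^{n+1}$ classes, the cubes of a given size tile $\R^n$. Dividing a cube into $8^n$ equal parts gives cubes of the same class, which we call its children. It suffices to treat one class.

For $R=3Q$, put $s_R=s_Q$ and $R'=2^{-\nu}(a+[\frac98,\frac32)^n)$. This is a child of $R$, and $R'\subset Q$. Let
\[
F=\Big(\sum_Rs_R^{q(x)}\chi_{R'}\Big)^{1/q(x)},\qquad G=\Big(\sum_Rs_R^{q(x)}\chi_R\Big)^{1/q(x)} .
\]
We assume that $\varrho(F)\le1$ and prove that $\varrho(G)\le c$.

Put $\mu_t=t^{p(x)}dx$ and $\beta=48^{-N}/2$. Every child $P$ of $R$ contains a cube $\tilde Q\in\cD_{\nu+3}$, and $R\subset48\tilde Q$. So \eqref{eq:D} shows that
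\begin{equation}\label{eq:child}
\int_R(2\beta t-g)_+^{p(x)}dx\le\mu_t(P)\qquad\text{if }\mu_t(P)\le1 .
\end{equation}
Taking $t=1/\np{\chi_P}$, we get $\np{\chi_R}\le c\np{\chi_P}$. Now take $t=1/\np{\chi_R}$. Then $\mu_t(R)=1$, and by the previous inequality every child has $\mu_t$-measure bounded below. So every child has $\mu_t$-measure bounded away from $1$. Altogether, for some $\gamma<1$,
\begin{equation}\label{eq:rev}
c^{-1}\np{\chi_R}\le\np{\chi_P}\le\gamma\np{\chi_R} .
\end{equation}

\emph{Step 2: three kinds of cubes.} Put $C=\beta^{-p^+}$, and fix $\epsilon\in(0,\beta]$ with $8C\epsilon^{q^-}\le\frac12$. For $t\in2^\Z$ let
\[
Y_t=\{\max\{F,g\}\le\epsilon t\},
\]
and let $\sigma$ be the restriction of $\mu_t$ to $Y_t$. We classify the cubes with $s_R\ne0$. The cube $R$ is \emph{large} if $\mu_t(R')>1$. If it is not large, then $\sigma(R)\le C\mu_t(R')$ by \eqref{eq:child}. In this case we call it \emph{bad} if $\sigma(R')<\frac12\mu_t(R')$, and \emph{good} otherwise.

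Let $R_1\subsetneq R_2\subsetneq\cdots$ be the large cubes containing a given point. We have $\np{\chi_{R_1}}>1/t$, and $s_{R_i}\le1/\np{\chi_{R_i'}}$ since $\varrho(F)\le1$. By \eqref{eq:rev}, $s_{R_i}\le c\gamma^it$. So the large cubes contribute at most $ct$ to $G$.

A bad cube satisfies $\sigma(R)\le2C\mu_t(R'\setminus Y_t)$. Summing over the maximal bad cubes, we see that their union has $\sigma$-measure at most $2C\mu_t(\R^n\setminus Y_t)$.

Let $G_0$ be the part of $G$ formed with the good cubes, and put $A=Y_t\cap\{G_0>t\}$. For a constant $c_1$ independent of $t$ we have shown that
\begin{equation}\label{eq:level}
\mu_t(\{G>c_1t\})\le(1+2C)\,\mu_t(\R^n\setminus Y_t)+\sigma(A).
\end{equation}

\emph{Step 3: the good cubes.} A good cube satisfies $\sigma(R)\le2C\sigma(R')$. Also $s_R\le\epsilon t\le t/2$, because $R'$ meets $Y_t$. For $j\ge1$ let $\cR_j$ be the family of good cubes with $s_R=2^{-j}t$, and let $V_j$ be their union. For integers $i>jq^--1$ put
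\[
E_{j,i}=A\cap\{i\le jq<i+1\}.
\]
On this set $2^{-i-1}<2^{-jq(x)}\le2^{-i}$. Choose $\theta\in(0,1)$ with $q^-/(2\theta)\ge p^++1$. We use that $(G_0/t)^{q(x)}>1$ on $A$, and apply Lemma~\ref{lem:tree} to each pair $\cR_j$, $E_{j,i}$:
\begin{align*}
\sigma(A)&\le\sum_{j,i}2^{-i}\sum_{R\in\cR_j}\sigma(E_{j,i}\cap R)\\
&\le4C\sum_{j,i}2^{-i}\sum_{R\in\cR_j}\sigma(E_{j,i}\cap R')+c\sum_{j,i}2^{-i}\sigma(A)^{1-\theta}\sigma(V_j)^\theta\\
&\le8C\int_A(F/t)^{q(x)}d\sigma+c\,\sigma(A)^{1-\theta}\sum_j2^{-jq^-}\sigma(V_j)^\theta .
\end{align*}
Since $F\le\epsilon t$ on $A$, the first term is at most $\frac12\sigma(A)$. As $\sigma(A)$ is finite, we may absorb it. This gives
\[
\sigma(A)\le c\,\sup_j2^{-jq^-/(2\theta)}\sigma(V_j)\le c\sum_j2^{-j(p^++1)}\sigma(V_j).
\]
For the maximal cubes $R$ of $\cR_j$, the children $R'$ are disjoint and $F\ge2^{-j}t$ on them. Therefore
\[
\sigma(V_j)\le2C\mu_t(\{F\ge2^{-j}t\})\le2C\,2^{jp^+}\mu_{2^{-j}t}(\{F\ge2^{-j}t\}).
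\]
We insert these bounds in \eqref{eq:level} and sum over $t\in2^\Z$. By \eqref{eq:layer},
\[
\varrho(G)\le c\,\varrho(\max\{F,g\})+c\sum_j2^{-j}\varrho(F)\le c .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:F}]
By \eqref{eq:log}, the substitution $s_Q\mapsto2^{\nu\alpha(x_Q)}s_Q$ shows that \eqref{eq:S} holds for $\alpha$ if and only if it holds for smoothness $0$, possibly with another $N$. So let $\alpha=0$.

Assume \eqref{eq:S}. Given finite families $\cQ_t\subset\cD^+$ as in Lemma~\ref{lem:test}, let $s_Q$ be the largest $t$ with $Q\in\cQ_t$, and $s_Q=0$ if there is none. A point lies in at most one cube of each family. Hence
\[
\|s_\nu(x)\|_{l^{q(x)}_\nu}\le c\sup_tt\chi_{U_t(1)}(x),\qquad
\sup_tt\chi_{U_t(r)}(x)\le\sum_{|k|_\infty\le r}\|(\tau_ks)_\nu(x)\|_{l^{q(x)}_\nu}.
\]
So \eqref{eq:H} holds with $w=1$ and $\cQ=\cD^+$, and $p$ is doubling.

Conversely, let $p$ be doubling and $s\ge0$. Let $(\Pi s)_P$ be the maximum of $s_Q$ over the $2^n$ dyadic children $Q$ of $P\in\cD^+$. Since $P\subset3Q$, Proposition~\ref{prop:key} gives $\|\Pi s\|_{\mathbf f}\le c_2\|s\|_{\mathbf f}$.

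Given $k$, let $j\ge0$ be minimal with $|k|_\infty\le2^j$. If $\nu\ge j$ and $P\in\cD_{\nu-j}$ contains $Q\in\cD_\nu$, then $Q+2^{-\nu}k\subset3P$. Therefore
\[
\sum_{\nu\ge j}(\tau_ks)_\nu^{q(x)}\le\sum_{P\in\cD^+}(\Pi^js)_P^{q(x)}\chi_{3P} .
\]
By Proposition~\ref{prop:key}, the levels $\nu\ge j$ contribute at most $c\,c_2^j\|s\|_{\mathbf f}$ to $\|\tau_ks\|_{\mathbf f}$. Each of the $j$ remaining levels contributes at most $c(1+|k|)^N\|s\|_{\mathbf f}$, by Lemma~\ref{lem:one}. Since $2^j\le2(1+|k|)$, we obtain \eqref{eq:S}.
\end{proof}

\section{Proof of the decomposition theorem}\label{sec:decomp}

Suppose first that \eqref{eq:S} holds, and fix $m$ with $(m-N)\kappa>n$. By (Q2), every step sequence satisfies
\begin{equation}\label{eq:sharp}
\|s^\sharp\|\le c\,\|s\|,\qquad\text{where}\quad s^\sharp=\sum_{k\in\Z^n}(1+|k|)^{-m}\tau_k|s| .
\end{equation}
For a sequence $u$ we define the Peetre maximal functions by
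\[
u^*_\nu(x)=\sup_y|u_\nu(y)|(1+2^\nu|x-y|)^{-m}.
\]
The next lemma adapts \cite[Lemma~A.4]{FJ2}.

\begin{lemma}\label{lem:peetre}
Assume \eqref{eq:S}. If $u_\nu\in\cS'$ and $\hat u_\nu$ is supported in $\{|\xi|\le2^{\nu+1}\}$ for every $\nu$, then $\|u^*\|\le c\,\|u\|$.
\end{lemma}

\begin{proof}
Let $\|u\|<\infty$. For $d\ge0$ put $h_\nu=\sum_{P\in\cD_{\nu+d}}(\inf_P|u_\nu|)\chi_P$. After a shift of the index by $d$, this is a step sequence of quasi-norm at most $c_0^d\|u\|$. In particular, each $h_\nu$ is bounded by \eqref{eq:coef}. Since
\[
h^*_\nu(x)\le c(d)\sum_{k\in\Z^n}(1+|k|)^{-m}h_\nu(x-2^{-\nu-d}k),
\]
it follows from \eqref{eq:sharp} and (Q3) that $\|h^*\|\le c(d)\|u\|$.

The function $u_\nu$ is reproduced by convolution with a Schwartz function at scale $2^{-\nu}$. Hence $(\nabla u_\nu)^*\le c\,2^\nu u^*_\nu$. The mean value theorem on the cubes $P$ now gives
\[
u^*_\nu\le h^*_\nu+c(m)\,2^{-d}u^*_\nu .
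\]
For large $d=d(m)$ we conclude that $u^*_\nu\le2h^*_\nu$, provided $u_\nu^*$ is finite.

To see that it is, note that $u_\nu$ has polynomial growth. So its maximal function is finite for some exponent $m'\ge m$. The same argument with $m'$ and $d(m')$ shows that $|u_\nu|\le2\sup h_\nu$. Thus $u_\nu$ is bounded, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decomp}]
\emph{(b) implies (c).} Put $u_\nu=\phi_\nu*f$. Then $|(S_\phi f)_\nu|\le c\,u^*_\nu$, so the first inequality follows from Lemma~\ref{lem:peetre}.

Choose $K$ with $K>\|\alpha\|_\infty+n/p^-$, $K>n$ and $2^{K-m}>c_0$, where $c_0\ge1$. By \eqref{eq:coef} and Lemma~\ref{lem:mol} with $\mu=0$, the series $f=\sum s_Qm_Q$ converges absolutely in $\cS'$. The same lemma gives
\[
|\phi_\mu*f|\le c\sum_{\nu\ge0}2^{-(K-m)|\mu-\nu|}s^\sharp_\nu .
\]
Now (Q2), (Q3) and \eqref{eq:sharp} yield $\|f\|_\phi\le c\,\|s\|$.

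\emph{(c) implies (a).} The functions $|Q|\psi_\nu(\cdot-x_Q)$ in \eqref{eq:FJ} are $K$-molecules up to a constant. So $\|f\|_{\phi'}\le c\,\|S_\phi f\|\le c\,\|f\|_\phi$ for any admissible pairs $\phi$ and $\phi'$.

\emph{(b) implies (d).} Multiplying $a$ by a smooth cut-off which equals $1$ on the support of $\hat\phi_\nu$, we can write $\phi_\nu*a(D)f=k_\nu*u_\nu$ with $|k_\nu|\le c\,\eta_{\nu,m+n+1}$. Thus $|\phi_\nu*a(D)f|\le c\,u^*_\nu$, and Lemma~\ref{lem:peetre} applies.

\emph{(b) implies the atomic decomposition.} We use the construction of \cite{FJ2}. Take $\vartheta_0\in C_0^\infty(B(0,1))$ such that $\hat\vartheta_0$ has no zeros in $\{|\xi|\le2\}$, and put $\vartheta_\nu=2^{\nu n}(\Delta^K\vartheta_0)(2^\nu\cdot)$ for $\nu\ge1$. Define $v_\nu$ by $\hat v_\nu=\hat\psi_\nu\hat u_\nu/\hat\vartheta_\nu$. Then $f=\sum_\nu\vartheta_\nu*v_\nu$ and $|v_\nu|\le c\,u_\nu^*$. For $Q\in\cD_\nu$ let
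\[
t_Q=c(K)\sup_Q|v_\nu|,\qquad a_Q=t_Q^{-1}\,\vartheta_\nu*(v_\nu\chi_Q),
\]
with $a_Q=0$ if $t_Q=0$. These are $K$-atoms if $c(K)$ is large. Since $t_\nu\le c\,u^*_\nu$, we have $\|t\|\le c\,\|f\|_\phi$.

\emph{Each of (a) and (d) implies (b).} Choose an admissible pair such that $\hat\phi=1$ on $\{\frac35\le|\xi|\le\frac53\}$ and $\hat\Phi=1$ on $\{|\xi|\le\frac53\}$, with supports in $\{0.55\le|\xi|\le1.8\}$ and $\{|\xi|\le1.8\}$. For $\mu\ge1$ let $B_\mu$ be the open ball with center $2^\mu e_1$ and radius $2^\mu/10$. On $B_\mu$ we have $\hat\phi_\mu=1$, and $\hat\phi_\nu=0$ for $\nu\ne\mu$. We first show that there is $N$ such that
\begin{equation}\label{eq:transl}
\|\tau_h(\phi_\nu*f)_\nu\|\le c\,(1+|h|)^N\|f\|_\phi\qquad\text{for all }h\in\R^n,
\end{equation}
whenever $f\in\cS$ and $\hat f$ is supported in finitely many of the $B_\mu$.

Assume (a). Consider the Fr\'echet space of all pairs $\psi=(\psi,\Psi)$ of Schwartz functions which satisfy the support conditions for admissibility. On it define
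\[
\Theta(\psi)=\sup\{\|f\|_\psi: f\in\cS,\ \|f\|_\phi\le1\}.
\]
This functional is homogeneous and satisfies a quasi-triangle inequality. It is lower semicontinuous by (Q1). It is finite, because $\psi+C\phi$ is admissible for large $C$. By Baire's theorem it is bounded on a neighborhood of $0$, and hence by a continuous seminorm. Applying this to $(\phi(\cdot-h),\Phi(\cdot-h))$, we get \eqref{eq:transl}.

If (d) holds, argue in the same way with $\Theta(a)=\sup\{\|a(D)f\|_\phi:f\in\cS,\ \|f\|_\phi\le1\}$ on $S^0$. Apply the result to
\[
a(\xi)=\sum_{\mu\ge1}e^{-i2^{-\mu}h\cdot\xi}\,\chi(2^{-\mu}\xi),
\]
where $\chi\in C_0^\infty(B(e_1,\frac14))$ equals $1$ on $B(e_1,\frac1{10})$. The seminorms of $a$ grow polynomially in $h$, so we again get \eqref{eq:transl}.

It remains to deduce \eqref{eq:S}. By (Q1) we may assume that $s\ge0$ has finitely many non-zero coefficients. Then
\[
\Gamma=\sup_{k\in\Z^n}(1+|k|)^{-N}\|\tau_ks\|
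\]
is finite. Fix a non-negative $\zeta\in\cS$ with $\zeta\ge1$ on $[-1,1]^n$ and $\hat\zeta$ supported in $B(0,\frac1{10})$. Let $z_Q$ be the center of $Q$. For an integer $j\ge1$ to be chosen later, put
\[
v_\nu(x)=\sum_{Q\in\cD_\nu}s_Q\,\zeta\big(2^{\nu+j}(x-z_Q)\big),\qquad f(x)=\sum_\nu e^{i2^{\nu+j}x_1}v_\nu(x).
\]
Then $|\phi_{\nu+j}*f|=v_\nu$, and $\phi_\mu*f=0$ for $\mu<j$. Since $v_\nu\ge s_Q$ on the cube $z_Q+2^{-\nu-j}[-1,1]^n$, we have
\[
(\tau_ks)_\nu(x)\le\sum_{h\in\Z^n,\ |h-2^jk|_\infty\le2^j}v_\nu(x-2^{-\nu-j}h).
\]
By (Q2), (Q3) and \eqref{eq:transl}, this implies $\Gamma\le c\,2^{jN_1}\|v\|$, where $c$ and $N_1$ do not depend on $j$ or $s$.

On the other hand, the decay of $\zeta$ gives, for every $L$,
\[
v\le c\,s+c(L)\,2^{-jL}\sum_{l\in\Z^n\setminus\{0\}}|l|^{-L}\tau_ls .
\]
Fix $L>N_1$ with $(L-N)\kappa>n$. Then
\[
\Gamma\le c\,2^{jN_1}\|s\|+c\,2^{j(N_1-L)}\Gamma .
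\]
For large $j$, independent of $s$, the last term can be absorbed. This proves \eqref{eq:S}.
\end{proof}

\section{Traces}\label{sec:traces}

We follow the atomic method of \cite{FJ1} and \cite[Section~7]{DHR}. Note that $\|t\|_{\mathbf t}$ is the $\mathbf f$ quasi-norm of the step sequence with coefficient $t_J$ on $W_J$, since these cubes are disjoint.

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
Let $K$ be at least as large as in Theorem~\ref{thm:decomp}(c). By dominated convergence, atomic series converge in the quasi-norm of $\Fsp$. Since Schwartz functions are multiples of molecules, $\cS$ is a dense subspace. We use two constructions.

\emph{Restriction.} Let $f=\sum t_Qa_Q$ be the decomposition from Section~\ref{sec:decomp}. If $f\in\cS$, the series converges uniformly. The atom $a_Q$ vanishes on $\{x_n=0\}$ unless $Q=W_J-2^{-\nu}e_n$ or $Q=W_J-2^{1-\nu}e_n$ for some $J$. Let $t_J$ be the sum of the coefficients of these two cubes. The restrictions of the two terms add up to $t_Jb_J$, with $b_J$ as in the theorem. By \eqref{eq:S}, $\|t\|_{\mathbf t}\le c\,\|f\|_\phi$.

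\emph{Extension.} Fix $\chi\in C_0^\infty(-1,1)$ with $\chi(0)=1$ and vanishing moments of order less than $K$. Up to a constant, $b_J(x')\chi(2^\nu x_n)$ is a $K$-molecule for $W_J$. So $f=\sum_Jt_Jb_J(x')\chi(2^\nu x_n)$ satisfies $\|f\|_\phi\le c\,\|t\|_{\mathbf t}$, and the series converges in quasi-norm.

If \eqref{eq:T} holds, the first construction shows that $\|f(\cdot,0)\|_{L^1(J_0)}\le c\,\|f\|_\phi$ for $f\in\cS$. So the trace exists and extends to a continuous operator into $L^1_\loc$. The two constructions then identify its range and the quotient quasi-norm.

Conversely, suppose that the trace exists. Apply the second construction to a finite sequence $t\ge0$ supported on cubes $J\subset J_0$, with $b_J\ge0$ and $\int b_J\ge|J|/c$. Pairing the trace with a test function which equals $1$ on $3J_0$ gives \eqref{eq:T}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:trace}]
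The space is well-defined by Proposition~\ref{prop:max} and Theorem~\ref{thm:F}. Fix $J_0$ and put
\[
h=\sum_{J\subset J_0}2^{\nu(1-\alpha)}\chi_{W_J},\qquad T=\sum_J|t_J|2^{\nu\alpha}\chi_{W_J}.
\]
The left-hand side of \eqref{eq:T} equals $\int hT$. So H\"older's inequality gives \eqref{eq:T} if $h\in L^{p'(\cdot)}$.

Conversely, assume \eqref{eq:T}. By \eqref{eq:log}, applied to $\alpha$ and to $(1-\alpha)(p'-1)$, the function $2^{-\nu\alpha}h^{p'-1}$ is comparable to a constant on each $W_J$. Given a finite union $V$ of these cubes, we can therefore choose $t$ such that $T$ is comparable to $h^{p'-1}\chi_V$. Then $I=\int_Vh^{p'}$ satisfies $I\le c\max\{1,I^{1/p^-}\}$. Thus $I\le c$, and $h\in L^{p'(\cdot)}$.

Finally, $(1-\alpha)p'-1=-p'(\alpha-1/p)$. By \eqref{eq:log}, $\int h^{p'}$ is therefore comparable to
\[
\int_{J_0}\sum_{\nu\ge0}2^{-\nu p'(x',0)\delta(x')}\,dx' .
\]
The sum is infinite where $\delta\le0$, and it is comparable to $1+1/\delta$ where $\delta>0$.
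\end{proof}

\appendix

\section{Technical lemmas}

By a \emph{tree} we mean a sequence of partitions of $\R^n$ into cubes, in which each cube is the union of finitely many cubes of the next partition, its children.

\begin{lemma}\label{lem:tree}
Let $\sigma$ be a locally finite measure and $\cR$ a finite family of cubes from a tree, with union $V$. Suppose that each $R\in\cR$ has a child $R'$ with $\sigma(R)\le C\sigma(R')$. Then, for $0<\theta<1$ and every measurable set $E$,
\[
\sum_{R\in\cR}\sigma(E\cap R)\le2C\sum_{R\in\cR}\sigma(E\cap R')+c(\theta)\,C\,\sigma(E)^{1-\theta}\sigma(V)^\theta .
\]
\end{lemma}

\begin{proof}
For a cube $P$ of the tree let $d_P=\sigma(E\cap P)/\sigma(P)$, with $d_P=0$ if $\sigma(P)=0$. Put $\Xi(y)=y^{1-\theta}$ and
\[
D(R)=\sigma(R)\Xi(d_R)-\sum_P\sigma(P)\Xi(d_P),
\]
where $P$ ranges over the children of $R$. If $d_R=0$, then $D(R)=0$. Otherwise
\[
D(R)=\sum_P\sigma(P)\big[\Xi(d_R)+\Xi'(d_R)(d_P-d_R)-\Xi(d_P)\big],
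\]
and each bracket is non-negative by concavity. Telescoping below the maximal cubes of $\cR$ and using H\"older's inequality, we get
\[
\sum_{R\in\cR}D(R)\le\sum_{R\text{ maximal}}\sigma(E\cap R)^{1-\theta}\sigma(R)^\theta\le\sigma(E)^{1-\theta}\sigma(V)^\theta .
\]

Now let $R\in\cR$ satisfy $\sigma(E\cap R)>2C\sigma(E\cap R')$. Then $d_{R'}\le d_R/2$. So the bracket for $P=R'$ is at least $b\,\Xi(d_R)$, where $b=\frac12(1+\theta-2^\theta)>0$. Since $d_R\le1$,
\[
\sigma(E\cap R)\le\sigma(R)\Xi(d_R)\le Cb^{-1}D(R).
\]
Summing over these cubes proves the lemma.
\end{proof}

The last lemma is a standard estimate; cf.\ \cite[Appendix~B]{FJ2}.

\begin{lemma}\label{lem:mol}
Let $m_Q$ be a $K$-molecule for $Q\in\cD_\nu$. Let $\omega\in\cS$, $\mu\ge0$ and $\omega_\mu=2^{\mu n}\omega(2^\mu\cdot)$. If $\mu>\nu$, assume that all moments of $\omega$ vanish. Then
\[
|\omega_\mu*m_Q(x)|\le c\,2^{-K|\mu-\nu|-n(\nu-\mu)_+}\big(1+2^{\min\{\mu,\nu\}}|x-x_Q|\big)^{-K}.
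\]
\end{lemma}

\begin{proof}
For $\mu=\nu$ the estimate follows directly from the decay of the two functions. If $\mu>\nu$, subtract from $m_Q(x-y)$ its Taylor polynomial of degree $K-1$ at $y=0$. The remainder is at most
\[
c\,(2^\nu|y|)^K(1+2^\nu|y|)^K(1+2^\nu|x-x_Q|)^{-K},
\]
and we integrate it against $|\omega_\mu(y)|$. If $\mu<\nu$, subtract from $\omega_\mu(x-y)$ its Taylor polynomial of degree $K-1$ at $y=x_Q$. The remainder is at most
\[
c\,2^{\mu n}(2^\mu|y-x_Q|)^K(1+2^\mu|y-x_Q|)^K(1+2^\mu|x-x_Q|)^{-K}.
\]
We integrate it against $|m_Q(y)|$ and use $3K>2K+n$.
\end{proof}

\end{document}
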